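\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[A short proof of a near-optimal density theorem]{A short proof of the near-optimal density theorem for large dilates of large point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kova\v{c} and Santos Sep\v{c}i\'{c} showed that a subset of $\R^d$ of density $1-O((\log n)/n)$ can avoid arbitrarily large dilates of some collinear $n$-point configuration, both in the Euclidean norm and in the $\ell^p$ norms with integer $p\geq2$. We give a short proof of this theorem, in which Lagrange's interpolation formula replaces exponential sums and discrepancy theory. The proof also shows that the configuration can be an arithmetic progression. In the Euclidean case we add a second short argument, which is explicit and involves no randomness.
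\end{abstract}

\maketitle

\section{Introduction}

Density theorems in Euclidean Ramsey theory find all sufficiently large dilates of a finite pattern inside a large subset of $\R^d$. The size of a measurable set $E\subseteq\R^d$ will be measured by its \emph{lower density}
\[ \underline{\textup{d}}(E):=\liminf_{R\to\infty}\frac{|E\cap[-R/2,R/2]^d|}{R^d}, \]
which is called the \emph{density} and written $\textup{d}(E)$ when the limit exists. It never exceeds the \emph{upper Banach density}, defined by taking the supremum over all translates of the cube before passing to the limit.

Bourgain \cite{Bou86} proved that positive density suffices when the pattern is a non-degenerate simplex spanning a proper subspace. He also used a union of concentric annuli to show that it does not suffice for three equally spaced collinear points, and Graham \cite{Gra94} extended this to all non-spherical patterns. Falconer, Kova\v{c}, and Yavicoli then asked for the correct threshold.

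\begin{question}[{\cite[Question~1.6]{FKY22}}]
Determine the least number $\rho_{\min}(d,n)$ such that upper Banach density greater than $\rho_{\min}(d,n)$ forces a measurable subset of $\R^d$ to contain isometric copies of all sufficiently large dilates of each $n$-point configuration.
\end{question}

For $d\geq2$ they obtained
\[ 1-\frac{10\log n}{n^{1/5}}\leq\rho_{\min}(d,n)\leq1-\frac{1}{n-1}. \]
Kova\v{c} and Santos Sep\v{c}i\'{c} recently closed this gap up to a logarithmic factor.

\begin{theorem}[{\cite[Theorem~1]{KS26}}]
\label{theorem:l2}
For some absolute constant $C$, all $d\geq1$, and all sufficiently large $n$, one can find
\begin{itemize}
\item a measurable set $E\subseteq\R^d$ with $\textup{d}(E)\geq1-C(\log n)/n$,
\item a collinear set $P\subseteq\R^d$ of $n$ points,
\item and positive scales $r_j\to\infty$,
\end{itemize}
such that none of the dilates $r_jP$ has an isometric copy in $E$.
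\end{theorem}

They deduced it from a version for the norms $\|x\|_p:=(\sum_i|x_i|^p)^{1/p}$ with integer $p\geq2$ \cite[Theorem~2]{KS26}. We prove that version too, with explicit constants and with the particular pattern
\begin{equation}\label{eq:AP}
P=\{0,1,\ldots,n-1\}\subseteq\R\equiv\R\times\{0\}^{d-1}.
\end{equation}
An \emph{$\ell^p$-isometric copy} of $rP$ is a family of points $(y_k)_{k\in P}$ in $\R^d$ such that $\|y_k-y_l\|_p=r|k-l|$ for all $k,l\in P$.

\begin{theorem}
\label{theorem:lp}
Let $d\geq1$ and $n>p\geq2$ be integers and let $P$ be the progression \eqref{eq:AP}. There exist a measurable set $E\subseteq\R^d$ and positive scales $r_j\to\infty$ such that none of the dilates $r_jP$ has an $\ell^p$-isometric copy in $E$, and
\begin{itemize}
\item for even $p$ the density of $E$ exists and $\textup{d}(E)\geq1-5p^4(\log n)/n$,
\item for odd $p$ we have $\underline{\textup{d}}(E)\geq1-2^d\cdot5p^4(\log n)/n$.
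\end{itemize}
\end{theorem}

The case $p=2$ gives Theorem~\ref{theorem:l2} with $C=80$ for all $n\geq3$. The pattern in \cite{KS26} is a random set of integers, and its authors point out that their method does not yield a progression. Their separate result on non-collinear patterns for $p\neq2$ \cite[Theorem~3]{KS26} is not revisited here.

Theorem~\ref{theorem:lp} will be reduced to the following statement about polynomials modulo~$1$.

\begin{proposition}
\label{proposition:main}
Let $n>p\geq2$ be integers, let $P$ be as in \eqref{eq:AP}, and put $A:=n^{-p^2}$. There is a finite union of intervals $S\subseteq\T$ with $|S|\leq5p^4(\log n)/n$ such that
\begin{equation}\label{eq:hit}
\{f(k)\bmod1 : k\in P\}\cap S\neq\emptyset
\end{equation}
for every real polynomial $f$ with leading term $At^p$.
\end{proposition}

In \cite{FKY22} and \cite{KS26} the role of $S$ is played by a single interval. The values $f(k)$ then have to be \emph{dense} on the torus, which \cite{KS26} achieves by means of Weyl's inequality, the Erd\H{o}s--Tur\'{a}n inequality, a large prime modulus, and random thinning of the pattern. We keep the pattern fixed and instead scatter $S$ into many tiny random intervals. Now it is enough that the values $f(k)$ are essentially \emph{distinct}, and this is an algebraic fact: a polynomial of degree $p$ takes no value more than $p$ times. Lagrange's formula shows that this fact survives modulo $1$ at a scale $n^{-O_p(1)}$, and the scale enters the final bound only through its logarithm.

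The closest precedent for this argument is due to Conlon and Wu \cite{CW23}. To exclude long monochromatic unit progressions, they colored spherical shells periodically at random and took a union bound over quadratic sequences. Their Lemma~2.1 finds $q/6$ distinct shells among $q^3$ terms, whereas we need, and obtain, a number of distinct shells proportional to the number of terms. Covering by random translates is a classical device \cite{Rog57}, and random constructions of large pattern-avoiding sets appear, for example, in \cite{KP25}. Rounding the coefficients to a grid is a step that we share with \cite{KS26}.

Sections~\ref{sec:reduction} and~\ref{sec:proof}, with two standard facts proved in the appendix, contain the complete proof of both theorems. Section~\ref{sec:explicit} is an optional substitute for Section~\ref{sec:proof} when $p=2$. It proves Theorem~\ref{theorem:l2} with explicit $E$ and $P$, using Dirichlet's approximation theorem. Neither argument removes the logarithm.

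\subsection*{Notation}
We write $\T=\R/\Z$ for the torus, $t\bmod1$ for the class of $t\in\R$, and $\|t\|$ for the distance from $t$ to $\Z$, which is also well defined on $\T$. Lebesgue measure on $\R^d$ or $\T$ is denoted by $|\cdot|$ and cardinality by $\card$. Logarithms are natural unless a base is indicated.

\section{Reduction of Theorem~\ref{theorem:lp} to Proposition~\ref{proposition:main}}
\label{sec:reduction}

The reduction follows \cite[Section~2]{KS26}. The annuli go back to \cite{Bou86,FKY22}, while the signs that handle odd $p$ were introduced in \cite{KS26}. We will use only that $P\subseteq\Z$ is finite with at least two elements, that $A>0$, and that $S$ is a finite union of intervals satisfying \eqref{eq:hit} for all $f$ with leading term $At^p$.

\begin{proof}[Proof of Theorem~\ref{theorem:lp}]
Let $\Sigma:=\{(1,\ldots,1)\}$ if $p$ is even and $\Sigma:=\{-1,1\}^d$ if $p$ is odd. Define
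\[ F_\sigma(x):=\sum_{i=1}^d\sigma_ix_i^p,\qquad
E:=\{x\in\R^d : F_\sigma(x)\bmod1\notin S\text{ for all }\sigma\in\Sigma\}, \]
and $r_j:=(A+j)^{1/p}$ for $j=1,2,\ldots$. By Lemma~\ref{lem:density} in the variable $x_1$ and Fubini's theorem, each set $\{x:F_\sigma(x)\bmod1\in S\}$ has density $|S|$. Hence $\textup{d}(E)=1-|S|$ for even $p$, and $\underline{\textup{d}}(E)\geq1-2^d|S|$ for odd $p$.

By Lemma~\ref{lem:line}, any $\ell^p$-isometric copy of $r_jP$ has the form $(x+kv)_{k\in P}$ with $\|v\|_p^p=A+j$. Choose $\sigma\in\Sigma$ so that $\sigma_iv_i^p=|v_i|^p$ for all $i$. The polynomial
\[ f(t):=F_\sigma(x+tv)-jt^p \]
then has leading term $At^p$, and $f(k)\equiv F_\sigma(x+kv)\pmod1$ for every integer $k$. By \eqref{eq:hit}, one of the points $x+kv$, $k\in P$, lies outside $E$.
\end{proof}

\section{Proof of Proposition~\ref{proposition:main}}
\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{proposition:main}]
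Put $\delta:=A/n$. For a real polynomial $g$ with leading term $At^p$, let $U_g\subseteq\T$ be the union of the $n$ open intervals of radius $\delta$ centered at $g(k)\bmod1$, $k\in P$. We claim that no point belongs to more than $p$ of these intervals, so that
\begin{equation}\label{eq:spread}
|U_g|\geq\frac{2\delta n}{p}=\frac{2A}{p}.
\end{equation}

Otherwise there are $s\in\R$ and $k_0<\cdots<k_p$ in $P$ such that $g(k_i)-s=z_i+e_i$, with $z_i\in\Z$ and $|e_i|<\delta$. Lagrange's interpolation formula expresses the leading coefficient of $g-s$ as
\[ A=\sum_{i=0}^p\frac{z_i}{D_i}+\sum_{i=0}^p\frac{e_i}{D_i},
\qquad\text{where } D_i:=\prod_{l\neq i}(k_i-k_l)\in\Z\setminus\{0\}. \]
The second sum is smaller than $(p+1)\delta\leq A$ in absolute value, so the first sum lies in $(0,2A)$. However, every $D_i$ divides
\[ V:=\prod_{i<l}(k_l-k_i)\leq n^{p(p+1)/2}\leq n^{p^2-1}. \]
The first sum is thus a positive integer multiple of $1/V\geq nA>2A$. This contradiction proves \eqref{eq:spread}.

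Next, put $L:=n^{p^2+p}$ and let $\mathcal{G}$ consist of the $L^p=n^{p^3+p^2}$ polynomials with leading term $At^p$ whose other coefficients lie in $\{0,1/L,\ldots,(L-1)/L\}$. Choose
\[ m:=\lceil p^4(\log n)/A\rceil \]
independent uniformly distributed points $s_1,\ldots,s_m\in\T$. By \eqref{eq:spread}, they all miss a given set $U_g$ with probability at most $e^{-2Am/p}\leq n^{-2p^3}$. Since $p^3+p^2<2p^3$, we can fix $s_1,\ldots,s_m$ so that every $U_g$, $g\in\mathcal{G}$, contains one of them. Let $S$ be the union of the open intervals of radius $2\delta$ centered at these points. Then
\[ |S|\leq4\delta m\leq4p^4\frac{\log n}{n}+4\delta\leq5p^4\frac{\log n}{n}. \]

Finally, take any $f$ with leading term $At^p$. Reducing its other coefficients modulo $1$ and rounding them down to multiples of $1/L$ produces $g\in\mathcal{G}$ with
\[ \|f(k)-g(k)\|\leq\frac{1+k+\cdots+k^{p-1}}{L}\leq\frac{n^{p-1}}{L}=\delta
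\qquad\text{for all }k\in P. \]
Some $s_i$ lies in $U_g$, that is, $\|g(k)-s_i\|<\delta$ for some $k\in P$. For this $k$ we have $f(k)\bmod1\in S$.
\end{proof}

\section{An explicit approach}
\label{sec:explicit}

For $p=2$ one can also dispense with randomness and take $S$ to be one interval, at the price of a pattern that is no longer a progression. The linear coefficient of a quadratic polynomial can be adjusted by moving to another block of consecutive integers. This was used in \cite[Section~5]{KS26} to obtain density $1-O(n^{-1/2})$. Here Dirichlet's theorem will show that logarithmically many blocks, placed dyadically, are enough. The combination of Dirichlet's theorem with progressions of several slopes is related to Peres's construction of a dense forest; see \cite{Adi20} for an account and \cite{Tso21} for a refinement using digital sequences.

\begin{proof}[Second proof of Theorem~\ref{theorem:l2}]
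For large $n$ set
\[ m:=\Big\lfloor\frac{n}{2\log_2n}\Big\rfloor,\qquad A:=\frac1{m^3},\qquad S:=\Big[0,\frac9m\Big)\bmod1. \]
Let $P$ be an $n$-element set of integers containing the numbers
\[ 2^im+l,\qquad 0\leq i\leq\lceil\log_2m\rceil,\quad 0\leq l<2m, \]
of which there are at most $2m(\log_2m+2)\leq n$. As $|S|=O((\log n)/n)$, by Section~\ref{sec:reduction} it suffices to check \eqref{eq:hit} for $f(t)=At^2+B_1t+B_0$.

Dirichlet's theorem gives coprime integers $a,q$ with $1\leq q\leq m$ and $|B_1-a/q|\leq1/(qm)$. Put $i:=\lceil\log_2(m/q)\rceil$ and $N:=2^im$. Then $2/(qm)\leq2AN<4/(qm)$, so
\[ f(N+l)=f(N)+\Big(\frac aq+\theta\Big)l+\frac{l^2}{m^3},
\qquad\text{where } \theta:=B_1-\frac aq+2AN\in\Big[\frac1{qm},\frac5{qm}\Big). \]
Since $\theta m\geq1/q$, there are a real number $u\in[0,m]$ and an integer $b$ with $f(N)+\theta u=b/q$. Choose the integer $l\in[u,u+q)$ for which $q$ divides $al+b$. Then $0\leq l<2m$, so $N+l\in P$, and
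\[ f(N+l)=\frac{al+b}{q}+\theta(l-u)+\frac{l^2}{m^3}\in\Z+\Big[0,\frac5m+\frac4m\Big). \qedhere \]
\end{proof}

\appendix

\section{Auxiliary lemmas}

Both facts below are standard, and versions of them appear in the appendix of \cite{KS26}. We include the proofs for completeness.

\begin{lemma}
\label{lem:density}
Let $p\geq2$ be an integer and let $S\subseteq\T$ be a finite union of intervals. For all $c\in\R$, $\sigma\in\{-1,1\}$, and $R\geq2$, the measure of
\[ \{t\in[-R/2,R/2] : (c+\sigma t^p)\bmod1\in S\} \]
differs from $|S|R$ by at most $4$.
\end{lemma}

\begin{proof}
The function $h(u):=\mathbf{1}_S((c+\sigma u)\bmod1)-|S|$ is $1$-periodic, has mean zero, and satisfies $|h|\leq1$. Its integral over any bounded interval therefore has modulus at most $1$. Since $u^{1/p-1}$ is positive and decreasing, the second mean value theorem gives
\[ \int_1^{R/2}h(t^p)\,\textup{d}t=\frac1p\int_1^{(R/2)^p}h(u)\,u^{1/p-1}\,\textup{d}u=\frac1p\int_1^{\xi}h(u)\,\textup{d}u \]
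for some $\xi\geq1$. Hence $|\int_0^{R/2}h(t^p)\,\textup{d}t|\leq2$. The same bound, with $(-1)^p\sigma$ in place of $\sigma$, takes care of $[-R/2,0]$.
\end{proof}

\begin{lemma}
\label{lem:line}
Let $1<p<\infty$ and $r>0$, and let $P\subseteq\R$ be a finite set with at least two elements. Every $\ell^p$-isometric copy $(y_k)_{k\in P}$ of $rP$ has the form $y_k=x+kv$ with $\|v\|_p=r$.
\end{lemma}

\begin{proof}
Put $a:=\min P$, $b:=\max P$, and $v:=(y_b-y_a)/(b-a)$, so that $\|v\|_p=r$. For $k\in P$ we have $\|y_b-y_a\|_p=\|y_b-y_k\|_p+\|y_k-y_a\|_p$. By the equality case of Minkowski's inequality, $y_k-y_a$ is a nonnegative multiple of $v$. Its norm is $r(k-a)$, so $y_k=y_a+(k-a)v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adi20}
F.~Adiceam, \emph{Around the Danzer problem and the construction of dense forests}, arXiv:2010.06756.

\bibitem{Bou86}
J.~Bourgain, \emph{A Szemer\'{e}di type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

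\bibitem{CW23}
D.~Conlon and Y.-H.~Wu, \emph{More on lines in Euclidean Ramsey theory}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 897--901; arXiv:2208.13513.

\bibitem{FKY22}
K.~Falconer, V.~Kova\v{c}, and A.~Yavicoli, \emph{The density of sets containing large similar copies of finite sets}, J. Anal. Math. \textbf{148} (2022), 339--359.

\bibitem{Gra94}
R.~L.~Graham, \emph{Recent trends in Euclidean Ramsey theory}, Discrete Math. \textbf{136} (1994), 119--127.

\bibitem{KP25}
M.~N.~Kolountzakis and E.~Papageorgiou, \emph{Large sets containing no copies of a given infinite sequence}, Anal. PDE \textbf{18} (2025), 93--108.

\bibitem{KS26}
V.~Kova\v{c} and A.~A.~Santos Sep\v{c}i\'{c}, \emph{Near-optimal density theorems for large dilates of large point configurations}, arXiv:2604.18544.

\bibitem{Rog57}
C.~A.~Rogers, \emph{A note on coverings}, Mathematika \textbf{4} (1957), 1--6.

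\bibitem{Tso21}
I.~Tsokanos, \emph{Danzer's problem, effective constructions of dense forests and digital sequences}, arXiv:2111.02773.

\end{thebibliography}

\end{document}
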